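# Chains of information sets and the decidability of distributed synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The existential fragment of quantified CTL with imperfect information expresses distributed synthesis. We ask on which finite structures this problem is decidable. Call a structure *short* if there is a bound on the length of sequences of distinct information sets in which consecutive sets intersect. For reachability goals that may mention knowledge and indexical common knowledge, we prove that synthesis on a structure is decidable if and only if the structure is short. On short structures it is also decidable for safety goals with knowledge, and for CTL and Büchi specifications, for which finite-state strategies suffice. For CTL, no weaker subgraph-closed condition on the intersection graphs of information sets gives decidability. Short structures strictly include those with static, dynamic or recurring hierarchical information. Finally, we exhibit a short structure with four states on which synthesis is undecidable for co-Büchi specifications.

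## 1 Introduction

In *distributed synthesis*, several processes with partial views of a system look for strategies that together enforce a specification. The problem is undecidable for two processes [PR79, PR90]. It is decidable when the processes are linearly ordered by what they observe [PR79, PR90, KV01]. Berthon, Maubert and Murano [BMM16] gave this principle a logical form. Their logic $\mathsf{QCTL}^*_i$ attaches an observation to each propositional quantifier, and model checking is decidable for its hierarchical formulas. The corresponding result for Strategy Logic [BMMRV21] rests on this theorem.

For architectures with fixed channels, hierarchy is essentially the only source of decidability [FS05]. The situation is different when observations come from an arbitrary finite structure. The hierarchy may change over time and, for observable objectives, it may be interrupted [BMB18]. Public actions give decidability without any hierarchy [BLMR20]. So does recurring common knowledge of the state, for suitably restricted objectives [BM17]. A general construction [BKP11] solves games with observable objectives when they generate finitely many epistemic models up to homomorphic equivalence. All these conditions are only sufficient. An exact boundary was recently obtained in a different model, where two processes exchange their full histories over a lossy link [BBF+26].

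Less is known when specifications mention *knowledge*, as they do when a protocol must reach agreement or keep a secret. What the processes know then depends on the strategies being synthesised. The problem is decidable for one process [MV98] and for broadcast systems, but undecidable even for two hierarchical processes [MW05]. Decidability under hierarchy has been recovered by allowing only positive occurrences of knowledge [MW05], or by making knowledge independent of the strategies [MM18].

**Our contribution.** An *arena* is a finite structure with a set of observations. A *chain* is a sequence of distinct information sets in which consecutive sets intersect. The arena is *short* if its chains have bounded size. We prove the following.

1. Synthesis for reachability goals with knowledge and indexical common knowledge is decidable on an arena **if and only if** the arena is short (Theorem 7). One algorithm handles all short arenas, for both reachability and safety. Knowledge may be nested and negated, and it depends on the strategies. The positive part appears to be new even for hierarchical arenas.
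2. On short arenas, synthesis is decidable for CTL specifications, and hence for unobservable Büchi objectives. Finite-state strategies suffice (Theorem 11). This is optimal among subgraph-closed conditions, and it is exact for each arena with bounded information sets (Corollary 13).
3. There is a short arena with four states on which synthesis is undecidable for co-Büchi objectives (Theorem 15). So the observability assumption of [BKP11] cannot be dropped.

The algorithms draw on the theory of graphs without long paths [Din92, NO06] and on well-structured transition systems [ACJT96, FS01]. These two theories were combined for process calculi and ad hoc networks in [Mey08, DSZ10]. Folding epistemic models by homomorphisms comes from [BKP11]. Running a machine along an indistinguishability chain is also classical [PR90, MS99, BB15], but those reductions work in arenas chosen for the purpose. Ours has to work in every arena that is not short, and Lemma 8 makes this possible.

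**Plan.** Section 2 fixes the setting and Section 3 introduces short arenas. Sections 4 and 5 study model checking with and without knowledge, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Compound Kripke structures and trees

We use the models and the tree semantics of [BMM16]. A *compound Kripke structure* $(S,R,\ell)$ has a finite set $S$ of tuples of local states, a left-total transition relation $R$ and a labelling $\ell$. We assume that each local state is named by an atomic proposition. An *observation* $o$ is a set of component indices, and $s\approx_o s'$ means that $s$ and $s'$ agree on these components. The *full* observation contains all indices. Any finite family of equivalences on a finite graph can be presented in this way.

**Definition 1.** An *arena* is a compound Kripke structure with an initial state $s_0$ and a nonempty set $O$ of observations.

A *node* is a finite path from $s_0$. Its *depth* is its number of transitions, and $T_n$ is the set of nodes of depth $n$. For $u,v\in T_n$, we write $u\approx_o v$ if their states are $\approx_o$-related at each position.

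An *information set* is a class of $\approx_o$ tagged with $o$, where $o\in O$. Classes of different observations thus count as distinct. An information set $X$ of depth $n$ has an *ancestor* at each smaller depth, namely the information set with the same tag that contains the prefixes of its nodes. At most $|S|^m$ information sets of depth $n$ share an ancestor at depth $n-m$.

### 2.2 Synthesis formulas, syntax and semantics

A proposition is *$o$-uniform* if it is constant on every $\approx_o$-class of nodes. The formula $\exists^o p.\,\varphi$ holds if some $o$-uniform choice of $p$ on the tree of nodes makes $\varphi$ true. A *synthesis formula* has the form
$$\exists^{o_1}p_1\dots\exists^{o_k}p_k.\ \varphi ,$$
where the $p_i$ are distinct fresh propositions and each $o_i$ belongs to $O$ or is full. It is evaluated at the root. We freely quantify over variables with finitely many values, coded by several propositions.

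The logics $\mathsf{EQCTL}_i$ and $\mathsf{EQCTL}^*_i$ consist of the synthesis formulas with $\varphi$ in CTL and in CTL\*, respectively.

**Definition 2.** *Epistemic formulas* are given by
$$\chi ::= p\mid\neg\chi\mid\chi\vee\chi\mid \mathbf Y\chi\mid\chi\,\mathbf S\,\chi\mid \mathbf K_o\chi\mid \mathbf C_\alpha\chi ,$$
where $o\in O$ and $\alpha=(\alpha_o)_{o\in O}$ is a tuple of epistemic formulas. A synthesis formula is an *epistemic reachability formula* if $\varphi=\mathbf{AF}\chi$, and an *epistemic safety formula* if $\varphi=\mathbf{AG}\chi$.

The operators $\mathbf Y$ and $\mathbf S$ are the usual "yesterday" and "since", with $\mathbf Y\chi$ false at the root. The formula $\mathbf K_o\chi$ holds at $u$ if $\chi$ holds at all $v\approx_o u$. An *$\alpha$-step* leads from $u$ to $v$ if, for some $o\in O$, we have $u\approx_o v$ and $\alpha_o$ holds at both nodes. The formula $\mathbf C_\alpha\chi$ holds at $u$ if $\chi$ holds at all nodes reached from $u$ by zero or more $\alpha$-steps.

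This last operator is the reflexive form of common knowledge in an *indexical* group, such as the group of nonfaulty processes [FHMV95]. All these operators are definable in MSO with equal level. By [BMM16], our formulas are therefore expressible in $\mathsf{QCTL}^*_i$.

Games in which actions affect the transitions fit this setting. The structure guesses the actions, and a past formula $\mathit{out}$ says that all guesses so far agree with the quantified strategies. Knowledge within the runs of the synthesised protocol is then $\mathbf K_o(\mathit{out}\to\chi)$. For common knowledge one adds $\mathit{out}$ as a conjunct to each $\alpha_o$.

## 3 Short arenas

### 3.1 Chains

For $U\subseteq T_n$, let $G[U]$ be the graph whose vertices are the information sets that meet $U$, two of them being adjacent if they share a node of $U$. Let $G_n=G[T_n]$.

**Definition 3.** A *chain* is a simple path in some $G_n$, and its *size* is its number of vertices. An arena is *short* if the sizes of its chains are bounded.

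The existence of a chain of a given size is a property of a tuple of equally long words that a finite automaton can recognise, so it is decidable. Hence a bound can be computed from any short arena, by trying each value in turn.

**Example 4.** Both arenas below have $O=\{\{1\},\{2\}\}$ and initial state $(0,0)$.

The *line arena* has states $(0,0)$, $(1,0)$ and $(1,1)$. The first state leads to all three, and the other two lead to $(1,1)$. The second component thus switches together with the first, or one step later. Information sets have at most two nodes, and $G_n$ is a path with $2n+2$ vertices. This arena is not short.

The *tick arena* has states $(a,b)\in\{0,1\}^2$ and transitions
$$(a,0)\to(0,0),\,(1,0),\,(1,1)\qquad\text{and}\qquad (a,1)\to(0,1).$$
A *tick* is a position with $a=1$. The first observer sees all ticks. The second sees either nothing, or only the last tick. Its information sets at depth $n$ are $Y_\infty$, where $b$ is always $0$, and $Y_1,\dots,Y_n$, where $b$ switches at the indicated time. An information set of the first observer meets only $Y_\infty$ and, if its last tick is at $t$, the set $Y_t$. Deleting $Y_\infty$ from $G_n$ leaves disjoint stars, so chains have size at most $7$.

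An arena is clearly short if the connected components of the graphs $G_n$ have bounded size. This is so when all moves after the first are public, and when each state is revealed to everybody within a bounded delay.

Call a node *hierarchical* if the information sets containing it are pairwise comparable under inclusion. Information is *recurring hierarchical* if every infinite path has infinitely many hierarchical nodes. This is the most general of the conditions in [BMB18].

We recall that an *elimination forest* of a graph is a rooted forest on its vertices in which any two adjacent vertices lie on a common branch. The *tree-depth* of the graph is the least height of such a forest, counted in vertices. A graph of tree-depth $h$ has no path with $2^h$ vertices [NO06].

**Proposition 5.** *Every arena with recurring hierarchical information is short. The converse fails.*

*Proof.* For $U\subseteq T_n$, let $\mathrm{td}(U)$ be the tree-depth of $G[U]$. Let $U^\circ$ be the set of non-hierarchical nodes of $U$, and let $U'$ be the set of their parents. The root is hierarchical, so these parents exist.

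First, $\mathrm{td}(U^\circ)\le|S|\cdot\mathrm{td}(U')$. Indeed, in an elimination forest of $G[U']$ we can replace each information set by a path listing its children in $G[U^\circ]$.

Second, $\mathrm{td}(U)\le\mathrm{td}(U^\circ)+|O|$. Delete from $G[U]$ the information sets that meet $U^\circ$, and let $D$ be a component of what remains. A set that shares a node of $U$ with a member of $D$ shares a hierarchical node with it, so the two are comparable. By connectivity, a maximal member $X$ of $D$ therefore contains all members of $D$. Inclusion, with ties broken by tags, arranges $D$ in an elimination tree of height at most $|O|$.

Each neighbour of $D$ outside $D$ is comparable with $X$ and meets $U^\circ$, so it contains $X$. These neighbours share a hierarchical node, so they are nested and form a clique in $G[U^\circ]$. They thus lie on one branch of an optimal elimination forest of $G[U^\circ]$. We attach the tree for $D$ below the deepest of them, or add it as a separate tree if there is none.

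The non-hierarchical nodes form a regular language. By pumping, recurrence gives a number $g$ such that no path has $g$ consecutive non-hierarchical nodes. So $g$ applications of $U\mapsto U'$ turn $T_n$ into the empty set, and the two inequalities bound $\mathrm{td}(T_n)$ independently of $n$.

For the converse, consider the tick arena. No node of a set $Y_t$ with $2\le t<\infty$ is hierarchical. ∎

### 3.2 Frames

Fix $O$ and a finite alphabet. A *frame* is a finite nonempty set of labelled *worlds*, with an equivalence $\sim_o$ for each $o\in O$. Its information sets and chains are defined as for $T_n$. Let $\mathbb F_L$ be the class of frames whose chains have size at most $L$.

A *homomorphism* is a map that preserves the labels and each $\sim_o$. A *cover* is a surjective homomorphism that maps each $\sim_o$-class onto a $\sim_o$-class. We write $F\preceq F^+$ if there is a cover from $F^+$ to $F$.

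A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence has indices $i<j$ with $x_i\le x_j$. We use the following facts on the stronger notion of *better-quasi-order* (bqo) [NW68, Mar94]. Finite quasi-orders are bqos. Bqos are closed under finite disjoint unions and finite intersections. If $A$ is a bqo, then so are the finite multisets over $A$ under embedding, and the downward-closed subsets of $A$ under inclusion.

**Lemma 6.** *Let $L\ge1$.*

1. *The relation $\preceq$ is a wqo on $\mathbb F_L$.*
2. *One can compute $B$ such that each frame in $\mathbb F_L$ has a homomorphism to one of its induced subframes with at most $B$ worlds.*
3. *Satisfiability of MSO sentences over $\mathbb F_L$ is decidable, uniformly in all parameters.*
4. *If $F\preceq F^+$ and $F\notin\mathbb F_L$, then $F^+\notin\mathbb F_L$.*

*Proof.* We first code each $F\in\mathbb F_L$ by a tree. Take a depth-first search forest of the intersection graph of its information sets. This is an elimination forest whose branches are chains. Add a root at depth $0$, so that the information sets have depths between $1$ and $L$.

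The sets containing a world $w$ form a clique, so they lie on one branch. Attach $w$ as a leaf below the deepest of them. Label this leaf with the label of $w$ and, for each $o$, the depth $d_o(w)$ of its $\sim_o$-class. The leaves of the resulting tree are exactly the worlds, and
$$w\sim_o w'\iff d_o(w)=d_o(w')\text{ and }w,w'\text{ have the same ancestor at that depth.}\tag{1}$$

(1) Order trees as follows. Two leaves are related if they have the same label. For two other trees, $t\sqsubseteq t^+$ holds if there is a surjection $f$ from the immediate subtrees of $t^+$ to those of $t$ with $f(c)\sqsubseteq c$ for all $c$.

Such a surjection exists if and only if two conditions hold:

- the multiset of subtrees of $t$ embeds in that of $t^+$;
- every subtree of $t^+$ is above some subtree of $t$.

The second condition is an inclusion between the complements of the upward closures of the two multisets. By induction, $\sqsubseteq$ is therefore a bqo on the trees of any bounded height.

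Suppose that the codes of $F$ and $F^+$ satisfy $t\sqsubseteq t^+$. The surjections combine into a map $f:t^+\to t$ that preserves depths and leaf labels, and sends the children of each vertex $x$ onto the children of $f(x)$. It thus sends the leaves below $x$ onto the leaves below $f(x)$. By equivalence (1), its restriction to the leaves is a cover.

(2) Working from the leaves upwards, delete a subtree whenever it has a remaining isomorphic sibling, and map it onto that sibling. By equivalence (1), this gives a homomorphism to the subframe formed by the remaining leaves. There are finitely many trees of bounded height without isomorphic siblings, and they can be listed.

(3) Equivalence (1) interprets a frame in its code, and membership in $\mathbb F_L$ is a first-order property. The claim follows from the decidability of MSO on finite trees.

(4) Let $X_0,X_1,\dots$ be a chain in $F$. Choose a class $X_0^+$ of $F^+$, with the same tag, that is mapped onto $X_0$. Given $X_j^+$, choose in it a preimage of a world of $X_j\cap X_{j+1}$. The class of this preimage with the tag of $X_{j+1}$ is mapped onto $X_{j+1}$, and we call it $X_{j+1}^+$. These classes are distinct because their images are. ∎

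## 4 Model checking with knowledge

We now state our main result.

**Theorem 7.** *Model checking epistemic reachability formulas on a fixed arena is decidable if and only if the arena is short. Moreover, a single algorithm, given a short arena and an epistemic reachability or safety formula, decides whether the formula holds.*

### 4.1 Long chains: undecidability

We would like to write successive configurations of a Turing machine on the sets of a chain. The obstacle is that these sets may share almost all their ancestors, in a pattern that we do not control. Uniformity then prevents us from labelling them independently. We therefore let the computation move forwards, move backwards or pause along the chain, according to a distance measured among the ancestors.

Let $\Gamma$ be an alphabet. For each $o\in O$, let $w_o$ be an $o$-uniform variable with values in $\Gamma\cup\{\#\}$. An information set $X$ with tag $o$ *carries* the word $w(X)$ formed by the values of $w_o$ along any of its nodes.

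**Lemma 8.** *Let $c_0,\dots,c_t\in\Gamma^m$ and $D\ge1$. There is a number $N$ with the following property. Let $H$ be a connected subgraph of some $G_n$ with at least $N$ vertices and degree at most $D$, and let $X_0$ be a vertex of $H$. Then there are a map $\eta$ from the vertices of $H$ to $\{0,\dots,t\}$ and uniform values for the $w_o$ such that:*

- *$\eta(X_0)=0$, and $\eta$ takes the value $t$;*
- *the values of $\eta$ on adjacent vertices differ by at most $1$;*
- *every vertex $X$ of $H$ carries $\#^{\,n+1-m}c_{\eta(X)}$.*

*Proof.* The graph $G_n$ has at most $|O||S|^n$ vertices, so $n\ge m$ when $N$ is large. Let $\bar H$ be obtained from $H$ by identifying the vertices that have the same ancestor at depth $n-m$. It is connected, has at least $N/|S|^m$ vertices, and has degree at most $D|S|^m$. When $N$ is large enough, it therefore has a vertex at distance at least $t$ from the image of $X_0$.

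Define the *height* of a vertex of $\bar H$ as the minimum of $t$ and its distance from the image of $X_0$. Let $\eta(X)$ be the height of the ancestor of $X$. The first two claims follow.

Let $v$ be a node of depth $n-m+i$, with $1\le i\le m$. If the $\approx_o$-class of its prefix of depth $n-m$ is a vertex of $\bar H$ of height $h$, let $w_o(v)$ be the $i$-th letter of $c_h$. In all other cases, and at all other depths, let $w_o(v)=\#$. This choice is $o$-uniform and satisfies the third claim. ∎

We now fix some conventions, which are also used in Section 5.

*Machines.* Let $M$ be a deterministic one-tape Turing machine, started on the empty tape in a non-halting state. Configurations are words over an alphabet $\Gamma$, padded with blanks, and halting configurations have no successor. For configurations $c,c'$ of equal length, write $\#^jc\leftrightarrow\#^jc'$ if $c=c'$ or one is the successor of the other. A finite automaton reading the two words in parallel recognises this relation.

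We call $\#^jc$ *initial* or *halting* if $c$ is. Since $M$ is deterministic, the property "$M$ halts from $c$" is invariant under $\leftrightarrow$. Hence:
$$\text{if an initial word is connected to a halting word by }\leftrightarrow\text{, then }M\text{ halts.}\tag{2}$$

*Regular properties.* A property $P$ of nodes is *regular* if a deterministic finite automaton decides it by reading the states and the values of the variables along the node. We can quantify a fully observed variable intended to hold the run of this automaton. Let $\langle P\rangle$ be the past formula saying that this variable has been correct so far and is now accepting. Then $\langle P\rangle$ always implies $P$, and the two are equivalent when the variable holds the true run.

*The designated path.* We quantify a fully observed variable whose values are the functions $f:S\to S$ contained in $R$. It selects one child of each node. A node is *off* if one of its steps was not the selected one. This property is regular. Exactly one infinite path, the *designated path*, has no node that is off.

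**Lemma 9.** *On an arena that is not short, model checking epistemic reachability formulas is undecidable.*

*Proof.* Given $M$, quantify the variables $w_o$, the designated path, and a fully observed variable $\lambda$ whose values are subsets of $O$. For a node $u$, let $W(u)$ be the set of words carried by those information sets of $u$ whose tags lie in $\lambda(u)$. Call $u$ *coherent* if $x\leftrightarrow y$ for all $x,y\in W(u)$. Consider the following regular properties:

- $\mathit{link}_o$: the node $u$ is coherent and $o\in\lambda(u)$;
- $\mathit{init}$: the node $u$ is coherent and $W(u)$ contains an initial word;
- $\mathit{halt}$: the node $u$ is coherent and $W(u)$ contains a halting word.

Put $\alpha_o=\langle\mathit{link}_o\rangle$. Let $\Phi_M$ be the synthesis formula that quantifies all these variables, including the automaton runs, in front of
$$\mathbf{AF}\Big(\langle\mathit{off}\rangle\vee\big(\langle\mathit{init}\rangle\wedge\neg\mathbf C_\alpha\neg\langle\mathit{halt}\rangle\big)\Big).$$
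We show that $\Phi_M$ holds if and only if $M$ halts.

Suppose that $\Phi_M$ holds. The second disjunct is true somewhere on the designated path, so a sequence of $\alpha$-steps leads from an $\mathit{init}$ node to a $\mathit{halt}$ node. All nodes of this sequence are coherent. If a step leads from $u$ to $v$, then $W(u)$ and $W(v)$ both contain the word carried by the information set used in that step. By (2), $M$ halts.

Suppose that $M$ halts, and write its computation $c_0,\dots,c_t$ with words of a common length $m$. Take $N$ from Lemma 8 with $D=2|O|$, and take a chain $X_0,\dots,X_N$. For $1\le j\le N$, choose $u_j\in X_{j-1}\cap X_j$, and say that $X_{j-1}$ and $X_j$ are *linked at* $u_j$. The nodes $u_j$ need not be distinct. Let $\lambda(u)$ be the set of tags of the sets linked at $u$.

Let $H$ be the graph on $X_0,\dots,X_N$ in which two sets are adjacent if they are linked at a common node. It is connected. Each set is linked at no more than two nodes, so the degree is at most $2|O|$. Choose the $w_o$ by Lemma 8, and give the automaton variables their true values.

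Every $u_j$ is now coherent, $u_1$ satisfies $\mathit{init}$, and some $u_j$ satisfies $\mathit{halt}$. Moreover, $X_j$ provides an $\alpha$-step from $u_j$ to $u_{j+1}$. So the second disjunct holds at $u_1$. Designate a path through $u_1$. Every infinite path that avoids $u_1$ then has a node that is off, and $\Phi_M$ holds. ∎

### 4.2 Short chains: a decision procedure

Let $F$ be a frame whose labels include a state of the arena. Its *expansion* has the worlds $(w,s)$, where $s$ is a successor of the state of $w$. The state of $(w,s)$ is $s$, and $(w,s)\sim_o(w',s')$ holds if $w\sim_o w'$ and $s\approx_o s'$. Thus $T_{n+1}$ is the expansion of $T_n$.

A homomorphism $f$ induces the homomorphism $(w,s)\mapsto(f(w),s)$ between expansions. If $f$ is a cover, so is the induced map, because worlds with the same state have the same successors.

Fix a quantifier prefix $\exists^{o_1}p_1\dots\exists^{o_k}p_k$ and an epistemic formula $\chi$. A *situation* is a frame whose worlds are labelled by a state and by truth values for the $p_i$ and the subformulas of $\chi$, subject to three conditions:

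- unquantified propositions agree with $\ell$;
- each $p_i$ with $o_i\in O$ is constant on $\sim_{o_i}$-classes;
- the values of Boolean, $\mathbf K$- and $\mathbf C$-formulas are those determined, within the frame, by the values of their immediate subformulas.

For situations $F$ and $F'$, write $F\to F'$ if $F'$ is a labelling of the expansion of $F$ in which:

- $\mathbf Y\beta$ holds at $(w,s)$ if and only if $\beta$ holds at $w$;
- $\beta\,\mathbf S\,\gamma$ holds at $(w,s)$ if and only if $\gamma$ holds there, or $\beta$ holds there and $\beta\,\mathbf S\,\gamma$ holds at $w$.

An *initial* situation has a single world, with state $s_0$, where each $\mathbf Y\beta$ is false and each $\beta\,\mathbf S\,\gamma$ has the value of $\gamma$. A *run* is a finite or infinite sequence $F_0\to F_1\to\cdots$ with $F_0$ initial.

In a run, the frame underlying $F_n$ is $T_n$. By induction on $n$ and on subformulas, runs are exactly the uniform choices of the $p_i$ on successive levels, annotated with the correct truth values. Every finite run can be extended.

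**Lemma 10.** *If $F\to F'$ and $F\preceq F^+$ for a situation $F^+$, then $F^+\to F'^+$ for some $F'^+\succeq F'$.*

*Proof.* Pull the labels of $F'$ back along the induced cover $f$ of the expansions. Uniformity, the Boolean rules and the two temporal rules are preserved. The rule for $\mathbf K_o$ is preserved because $f$ maps classes onto classes. For the same reason, every $\alpha$-step from $f(x)$ is the image of an $\alpha$-step from $x$. Conversely, $f$ maps $\alpha$-steps to $\alpha$-steps. So the rule for $\mathbf C_\alpha$ is preserved too. ∎

*Proof of Theorem 7.* Lemma 9 gives one direction. Now take a short arena and compute a bound $L$ on its chains. Every situation in a run belongs to $\mathbb F_L$. Call a situation *good* if $\chi$ holds at all its worlds. The good situations form an upward-closed set for $\preceq$.

*Safety.* The formula with body $\mathbf{AG}\chi$ holds if and only if there is an infinite run of good situations. Explore the finite runs of good situations, and stop a run $F_0\to\dots\to F_j$ as soon as $F_i\preceq F_j$ for some $i<j$. The exploration is finitely branching, so it terminates by Lemma 6(1) and König's lemma.

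Every infinite good run has a prefix that is stopped in this way. Conversely, given a stopped run, Lemma 10 lets us replay the steps from $F_i$ to $F_j$, starting from $F_j$. The new situations are good, and the last one is again above $F_i$. Repeating this gives an infinite good run. So the formula holds if and only if some run is stopped.

*Reachability.* Replacing $\chi$ by $\top\,\mathbf S\,\chi$ does not change the truth of $\mathbf{AF}\chi$. We may thus assume that $\chi$, once true, stays true along a path. By König's lemma, the formula then holds if and only if some run reaches a good situation.

Let $V_0$ consist of the situations that are good *or lie outside* $\mathbb F_L$. Runs stay in $\mathbb F_L$, so a run reaches $V_0$ exactly when it reaches a good situation. Define
$$V_{j+1}=V_j\cup\{F: F\to F'\text{ for some }F'\in V_j\}.$$
The set $V_0$ is upward closed by Lemma 6(4), and every $V_j$ is upward closed by Lemma 10. These sets can differ only inside $\mathbb F_L$. An increasing sequence of upward-closed subsets of a wqo is eventually constant, so $V_j=V_{j+1}$ for some $j$. For any such $j$, the set $V_j$ is the union of the sequence.

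Each $V_j$ is effectively definable in MSO. This is clear for $V_0$. For the induction step, a subset of the expansion of $F$ is an $S$-indexed tuple of subsets of $F$. A sentence over $F$ can therefore guess a labelling of the expansion, check that it is a successor situation, and evaluate on it the sentence for $V_j$.

By Lemma 6(3), we can thus find $j$ with $V_j=V_{j+1}$. It remains to test whether $V_j$ contains one of the finitely many initial situations. ∎

## 5 Model checking without knowledge

### 5.1 CTL specifications

An $o$-uniform proposition is *finite-state* if a finite automaton computes it from the sequence of $\approx_o$-classes of the states visited.

**Theorem 11.** *Model checking $\mathsf{EQCTL}_i$ is decidable on short arenas. When a formula holds, finite-state witnesses for its quantifiers can be computed.*

This includes the requirement that all paths be accepted by a given deterministic Büchi automaton. A fully observed variable holds the run, and acceptance is expressed with $\mathbf{AGAF}$.

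*Proof.* Translate the CTL body into a nondeterministic Büchi tree automaton [VW86], and label each node with the transition taken there. We obtain a finite set of labels, each of which determines a state and values for the $p_i$. The formula holds if and only if the tree has a labelling, consistent with its states, such that:

- the root label is initial;
- each pair of parent and child labels is compatible;
- the $p_i$ are uniform;
- every path meets accepting labels infinitely often.

As in the breakpoint construction [MH84], add a bit to each label. A *step* from a frame $F$ labels its expansion, respecting compatibility and uniformity, and is of one of two kinds.

- In an *ordinary* step, a child has bit $1$ if and only if its parent has bit $1$ and its own label is not accepting.
- A *reset* step is allowed only if all bits of $F$ are $0$. A child then has bit $1$ if and only if its label is not accepting.

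An *initial* frame has one world, with state $s_0$, an initial label and bit $0$. By König's lemma, the formula holds if and only if some sequence of steps $F_0,F_1,\dots$ from an initial frame has infinitely many resets.

Compute a bound $L$ on chains, and take $B$ from Lemma 6(2). Consider the finite graph whose vertices are the frames with at most $B$ worlds. It has an edge of a given kind from $K$ to $K'$ if the result of some step of that kind from $K$ has a homomorphism to $K'$. We claim that the formula holds if and only if this graph has a path from an initial frame with infinitely many reset edges. This is decidable.

Given $F_0,F_1,\dots$, choose subframes $K_n\subseteq F_n$ with at most $B$ worlds and homomorphisms $F_n\to K_n$. The expansion of $K_n$, with the labels inherited from $F_{n+1}$, is the result of a step of the same kind. It maps homomorphically to $K_{n+1}$. So $K_0,K_1,\dots$ is a path as required.

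Conversely, if there is such a path, there is an ultimately periodic one, $K_0,K_1,\dots$. Choose, ultimately periodically, labelled expansions $K_n'$ of $K_n$ and homomorphisms $r_n:K_n'\to K_{n+1}$ that witness its edges. We label the levels $T_n$ and define homomorphisms $h_n:T_n\to K_n$ by induction. Identify $T_0$ with $K_0$. Give the node $us$ the label of $(h_n(u),s)$ in $K'_n$, and put $h_{n+1}(us)=r_n(h_n(u),s)$.

Homomorphisms preserve labels and equivalences, so this is a step of the same kind as the edge. Hence the formula holds.

For $o_i\in O$, the value of $p_i$ at $us$ and the $\sim_{o_i}$-class of $h_{n+1}(us)$ depend on three things only. These are the position in the ultimately periodic path, the class of $h_n(u)$ and the class of $s$. So $p_i$ is finite-state. For the full observation, use the world $h_n(u)$ in place of its class. ∎

When information sets are small, the operator $\mathbf C$ in Lemma 9 can be replaced by explicit pointers.

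**Theorem 12.** *Suppose that a regular set $U$ of nodes meets each information set in at most $d$ nodes, and that the graphs $G[U\cap T_n]$ contain arbitrarily long paths. Then model checking $\mathsf{EQCTL}_i$ on the arena is undecidable.*

*Proof.* Given $M$, quantify the $w_o$, the designated path, and two further $o$-uniform variables with values in $\{0,\dots,d\}$ for each $o\in O$. These give every information set $X$ two *pointers*, $\mathrm{in}(X)$ and $\mathrm{out}(X)$. The value $j$ points to the $j$-th node of $X\cap U$ in lexicographic order, and the pointer is undefined if there is no such node.

Let $X$ be the $\approx_o$-class of $u$. The properties "$X\cap U$ has at least $j$ nodes" and "$u$ is the $j$-th node of $X\cap U$" are regular in $u$, since they are first-order definable from synchronous regular relations. We can therefore require the following regular conditions at every node $u$.

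1. If $u=\mathrm{out}(X)$ for some $X$, then this $X$ is unique, there is a unique $Y$ with $u=\mathrm{in}(Y)$, and $w(X)\leftrightarrow w(Y)$.
2. If $u=\mathrm{in}(Y)$ and $\mathrm{out}(Y)$ is undefined, then $w(Y)$ is halting.

Call $X$ a *source* if $\mathrm{out}(X)$ is defined, $\mathrm{in}(X)$ is undefined and $w(X)$ is initial. We also require that every path reach a node that is off or lies in a source. Correctness of the automaton runs is expressible with $\mathbf{AG}$ and $\mathbf{AX}$, so all this is an $\mathsf{EQCTL}_i$ formula.

If the formula holds, the designated path meets a source $X_0$. Condition 1 defines an injective partial map $X\mapsto Y$ on the finitely many information sets of that depth. The set $X_0$ is in its domain and not in its image. Iterating the map from $X_0$ therefore ends in a set $Y$ with $\mathrm{in}(Y)$ defined and $\mathrm{out}(Y)$ undefined. By condition 2 and (2), $M$ halts.

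Conversely, let $c_0,\dots,c_t$ be the halting computation of $M$. The graphs $G[U\cap T_n]$ have degree at most $d|O|$ and arbitrarily large components, so they have arbitrarily long shortest paths. Take such a path $X_0,X_1,\dots$, long enough for Lemma 8 with $D=2$, and apply that lemma. Cut the path at the first $X_j$ with $\eta(X_j)=t$.

Choose $u_i\in X_{i-1}\cap X_i\cap U$ for $1\le i\le j$. These nodes are distinct, because a repetition would give a shortcut. Put $\mathrm{out}(X_{i-1})=\mathrm{in}(X_i)=u_i$, leave all other pointers undefined, and designate a path through $u_1$. All requirements are met. ∎

**Corollary 13.**

1. *On an arena whose information sets have bounded size, model checking $\mathsf{EQCTL}_i$ is decidable if and only if the arena is short.*
2. *Let $\mathcal C$ be a class of finite graphs closed under subgraphs. Model checking $\mathsf{EQCTL}_i$ is decidable on the arenas whose graphs $G_n$ all lie in $\mathcal C$ if and only if $\mathcal C$ omits some path.*

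*Proof.* For the first claim, use Theorem 11, and Theorem 12 with $U$ the set of all nodes. For the second, if $\mathcal C$ omits a path then all the arenas concerned are short. Otherwise they include the line arena, to which the first claim applies. ∎

The absence of information forks in an architecture can be tested efficiently [FS05]. Shortness is semi-decidable, and no exact criterion for arenas can be decidable.

**Corollary 14.** *It is undecidable whether an arena is short. It is also undecidable whether model checking $\mathsf{EQCTL}_i$ on a given arena is decidable.*

*Proof.* It is undecidable whether the permutation $g$ of words computed by a given invertible Mealy automaton has finite order [Gil18]. Build an arena that secretly chooses $f\in\{\mathrm{id},g\}$ in its first step. It shows an arbitrary word $x$, letter by letter, to one observer, and shows $f(x)$ to the other.

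Information sets have at most two nodes. For each orbit of $g$ on words of length $n$, the graph $G_n$ has a component with twice as many vertices, which is a cycle or an edge. There are no other components. So the arena is short if and only if the orbits have bounded size, that is, if and only if $g$ has finite order. Now apply Corollary 13(1). ∎

### 5.2 CTL\* specifications

Under hierarchical information, CTL and CTL\* specifications are both decidable. On short arenas they differ.

**Theorem 15.** *Model checking $\mathsf{EQCTL}^*_i$ on the tick arena is undecidable. This holds already for bodies $\mathbf A\psi$ where $\psi$ is recognised by a deterministic co-Büchi automaton.*

There is no long chain on which to run a machine. Instead we extract a grid from the ordinal ranks that witness the co-Büchi condition. Such ranks are standard progress measures, and they are used for distributed games in [BMR16]. Describing a grid by overlapping equivalence relations is familiar from two-variable logic [KO12].

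*Proof.* No decidable set separates the finite sets of Wang tiles that admit a doubly periodic tiling of the plane from those that admit no tiling [GK72]. Given a tile set $\Theta$, we construct a formula that holds in the first case and fails in the second.

*Letters.* Let $P=(\mathbb Z/2)^2$, with basis $e_1,e_2$. The *parity* of a grid cell is its pair of coordinates modulo $2$. For $E\in P$, the *$E$-blocks* are the $2\times2$ squares whose lower left cell has parity $E$. They partition the grid.

A *colour* is a pair in $\Theta\times P$. A *letter* consists of a source colour $(\theta,\pi)$, a target colour $(\theta',\pi')$ and, for each $E\in P$, an *$E$-symbol* in $\{<,=,>\}$. The symbol $=$ is meant to say that two cells share an $E$-block. We keep only the letters that satisfy the following conditions for every $E$ whose symbol is $=$.

- **(A1)** If $\pi'=\pi$, then $\theta'=\theta$ and all four symbols are $=$.
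- **(A2)** If $\pi'=\pi+e_1$, the $(E+e_2)$-symbol is $=$. If $\pi'=\pi+e_2$, the $(E+e_1)$-symbol is $=$.
- **(A3)** If $E=\pi$ and $\pi'=\pi+e_1$, then $\theta'$ fits to the right of $\theta$. If $E=\pi$ and $\pi'=\pi+e_2$, then $\theta'$ fits above $\theta$.

*The formula.* Let $g$ and $g'$ range over letters, and read the components $a,b$ of the state as propositions. The formula is
$$\exists^{\{1\}}g\ \exists^{\{2\}}g'.\ \mathbf A\Big(\mathbf G(b\to g=g')\wedge\big(\mathbf G\neg a\vee\neg a\,\mathbf U\,(a\wedge\xi)\big)\Big).$$
The path formula $\xi$ is evaluated at the first tick. It speaks about the letters $g$ and is the conjunction of three conditions.

- **(B1)** At every position, the source of the next letter is the current target if the next position is a tick, and is the current source otherwise.
- **(B2)** Either $\mathbf{XF}a$ holds or, for all $E,\pi'\in P$, some letter eventually has $E$-symbol $=$ and target parity $\pi'$.
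- **(B3)** For all $E\in P$ and $\diamond\in\{<,>\}$,
$$\mathbf F\big(\mathbf Xa\wedge\text{the $E$-symbol is neither $=$ nor $\diamond$}\big)\ \vee\ \mathbf{FG}\big(\mathbf Xa\to\text{the $E$-symbol is not }\diamond\big).$$

The whole path formula is a positive Boolean combination of regular safety, reachability and $\mathbf{FG}$ conditions. So a deterministic co-Büchi automaton recognises it.

*A periodic tiling gives witnesses.* Such a tiling descends to a finite torus with even sides. List its cells cyclically as $z_1,z_2,\dots$, and order its $E$-blocks linearly for each $E$. For $1\le t<t'$, let $e(t,t')$ be the letter that records the colours of $z_t$ and $z_{t'}$ and the comparisons between their blocks. It satisfies (A1)–(A3).

At a node of depth $n$ whose last tick is at $t$, put $g=e(t,n+1)$. On the set $Y_t$ of depth $n$, put $g'=e(t,n+1)$. Use a fixed letter elsewhere. These choices are uniform, and they agree when $b=1$. Condition (B1) is immediate. Condition (B2) holds because every cell recurs in the list. Condition (B3) holds because a monotone sequence of blocks is eventually constant.

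*Witnesses give a tiling.* Suppose that the formula holds. For $1\le t<t'$, let $e(t,t')$ be the value of $g'$ on the set $Y_t$ of depth $t'-1$. A node of that depth whose last tick is at $t$ is indistinguishable, for the first observer, from a node of $Y_t$. So $g$ has the value $e(t,t')$ at every such node, whatever its earlier ticks were.

Every set of positive integers is the set of ticks of some path. Define the colour of $t$ as the source of $e(t,t+1)$. Paths with two ticks, one tick and infinitely many ticks give, respectively, the following facts.

- **(C1)** The source and the target of $e(t,t')$ are the colours of $t$ and $t'$.
- **(C2)** For all $t$, $E$ and $\pi'$, there is $t'>t$ whose colour has parity $\pi'$ and such that $e(t,t')$ has $E$-symbol $=$.
- **(C3)** For all $E$ and $\diamond\in\{<,>\}$, there is no sequence $t_1<t_2<\cdots$ such that the $E$-symbols of the letters $e(t_i,t_{i+1})$ all lie in $\{=,\diamond\}$ and infinitely many are $\diamond$.

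Fix $E$ and $\diamond$. Write $t\rhd t'$ if there is a finite increasing sequence from $t$ to $t'$ whose consecutive pairs have $E$-symbols in $\{=,\diamond\}$, the last one being $\diamond$. By (C3) there is no infinite $\rhd$-sequence, so we can define the ordinals
$$\rho_{E,\diamond}(t)=\sup\{\rho_{E,\diamond}(t')+1: t\rhd t'\}.$$
Let $\rho_E(t)=(\rho_{E,<}(t),\rho_{E,>}(t))$, and order these pairs componentwise. From $t$ to a later $t'$, neither rank increases if the $E$-symbol is $=$, and one of them strictly decreases otherwise. Hence, for $t<t'$,
$$\rho_E(t)\le\rho_E(t')\ \Longrightarrow\ e(t,t')\text{ has $E$-symbol }{=}\ \Longrightarrow\ \rho_E(t)\ge\rho_E(t').\tag{3}$$

The *profile* of $t$ consists of its colour and the four pairs $\rho_E(t)$. For a profile $x$, write $x_E$ for its pair with index $E$. Put $x\le y$ if the colours are equal and $x_E\le y_E$ for all $E$. This partial order is well founded. Let $Z$ be the set of minimal elements among the profiles that occur.

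By (C2) and (A1), every $t$ is followed by some $t'$ with a smaller or equal profile. Each member of $Z$ therefore occurs infinitely often. So for any $x,y\in Z$ there are $t<t'$ with profiles $x$ and $y$, in this order. By (3), $x_E\le y_E$ then implies $x_E=y_E$. In other words, comparable $E$-components of members of $Z$ are equal. Using (3) again, we obtain for all $t<t'$ with profiles $x,y\in Z$:
$$e(t,t')\text{ has $E$-symbol }{=}\iff x_E=y_E .$$
Conditions (A1)–(A3) thus apply to all pairs in $Z$, with equality of $E$-components in place of the symbol $=$.

For each $x\in Z$ and $E,\pi'\in P$, there is exactly one $y\in Z$ of parity $\pi'$ with $y_E=x_E$. For existence, apply (C2) to an occurrence of $x$, and take $y\in Z$ below the profile obtained. Then $y_E\le x_E$, and so $y_E=x_E$. Uniqueness follows from (A1).

For $x$ of parity $\pi$, take $E=\pi$. Let $\mathrm{right}(x)$ and $\mathrm{up}(x)$ be the elements obtained for $\pi'=\pi+e_1$ and $\pi'=\pi+e_2$, respectively. The element $\mathrm{right}(\mathrm{up}(x))$ shares its $(\pi+e_2)$-component with $\mathrm{up}(x)$. By (A2) it also shares its $\pi$-component with $\mathrm{up}(x)$, and hence with $x$. Symmetrically, so does $\mathrm{up}(\mathrm{right}(x))$. Both elements have parity $\pi+e_1+e_2$, so they are equal.

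Now fix $x\in Z$ and place at $(i,j)$ the tile of $\mathrm{right}^i(\mathrm{up}^j(x))$. By (A3) this tiles the quadrant. By compactness, $\Theta$ tiles the plane. ∎

The witnesses built from a periodic tiling are finite-state, so the existence of finite-state witnesses is undecidable as well. By Lemma 6(2), the levels of the tick arena, labelled in any way from a given finite alphabet, fall into finitely many classes of homomorphic equivalence. This finiteness suffices for observable objectives [BKP11], and Theorem 15 shows that it does not suffice in general.

## 6 Conclusion and future work

The length of chains of information sets determines exactly the arenas on which distributed synthesis is decidable for epistemic reachability goals. Bounded chains also give decidability for epistemic safety goals and for CTL, on a class that strictly contains the recurring hierarchical arenas. They do not give decidability for co-Büchi objectives.

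Three questions remain open. First, our lower bound for arbitrary arenas uses one occurrence of indexical common knowledge, and we do not know whether the operators $\mathbf K_o$ would suffice. Second, for $\mathsf{EQCTL}_i$ our criterion is exact for subgraph-closed classes and for arenas with bounded information sets, but we have no exact criterion for an arbitrary single arena. Third, it remains to determine on which short arenas $\mathsf{EQCTL}^*_i$ is decidable. The tick arena suggests one obstruction: a specification there can force an observer to forget its past.

## References

- [ACJT96] P. A. Abdulla, K. Čerāns, B. Jonsson, Y.-K. Tsay. General decidability theorems for infinite-state systems. LICS 1996.
- [BB15] D. Berwanger, M. van den Bogaard. Consensus game acceptors and iterated transductions. arXiv:1501.07131.
- [BBF+26] B. Bollig, P. Bouyer-Decitre, M. Függer, D. Ghosh, T. Nowak, N. Sznajder. Distributed LTL synthesis under arbitrary message adversaries. arXiv:2611.04561.
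- [BKP11] D. Berwanger, Ł. Kaiser, B. Puchala. A perfect-information construction for coordination in games. FSTTCS 2011.
- [BLMR20] F. Belardinelli, A. Lomuscio, A. Murano, S. Rubin. Verification of multi-agent systems with public actions against strategy logic. *Artificial Intelligence*, 2020.
- [BM17] D. Berwanger, A. B. Mathew. Infinite games with finite knowledge gaps. *Information and Computation*, 2017.
- [BMB18] D. Berwanger, A. B. Mathew, M. van den Bogaard. Hierarchical information and the synthesis of distributed strategies. *Acta Informatica*, 2018.
- [BMM16] R. Berthon, B. Maubert, A. Murano. Quantified CTL with imperfect information. arXiv:1611.03524.
- [BMMRV21] R. Berthon, B. Maubert, A. Murano, S. Rubin, M. Y. Vardi. Strategy Logic with imperfect information. *ACM Trans. Comput. Logic*, 2021.
- [BMR16] D. Berwanger, A. B. Mathew, R. Ramanujam. A retraction theorem for distributed synthesis. arXiv:1604.07564.
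- [Din92] G. Ding. Subgraphs and well-quasi-ordering. *J. Graph Theory*, 1992.
- [DSZ10] G. Delzanno, A. Sangnier, G. Zavattaro. Parameterized verification of ad hoc networks. CONCUR 2010.
- [FHMV95] R. Fagin, J. Y. Halpern, Y. Moses, M. Y. Vardi. *Reasoning about Knowledge*. MIT Press, 1995.
- [FS01] A. Finkel, Ph. Schnoebelen. Well-structured transition systems everywhere! *Theoret. Comput. Sci.*, 2001.
- [FS05] B. Finkbeiner, S. Schewe. Uniform distributed synthesis. LICS 2005.
- [Gil18] P. Gillibert. An automaton group with undecidable order and Engel problems. *J. Algebra*, 2018.
- [GK72] Yu. Gurevich, I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Math. J.*, 1972.
- [KO12] E. Kieroński, M. Otto. Small substructures and decidability issues for first-order logic with two variables. *J. Symbolic Logic*, 2012.
- [KV01] O. Kupferman, M. Y. Vardi. Synthesizing distributed systems. LICS 2001.
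- [Mar94] A. Marcone. Foundations of BQO theory. *Trans. Amer. Math. Soc.*, 1994.
- [Mey08] R. Meyer. On boundedness in depth in the π-calculus. IFIP TCS 2008.
- [MH84] S. Miyano, T. Hayashi. Alternating finite automata on ω-words. *Theoret. Comput. Sci.*, 1984.
- [MM18] B. Maubert, A. Murano. Reasoning about knowledge and strategies under hierarchical information. KR 2018.
- [MS99] R. van der Meyden, N. V. Shilov. Model checking knowledge and time in systems with perfect recall. FSTTCS 1999.
- [MV98] R. van der Meyden, M. Y. Vardi. Synthesis from knowledge-based specifications. CONCUR 1998.
- [MW05] R. van der Meyden, T. Wilke. Synthesis of distributed systems from knowledge-based specifications. CONCUR 2005.
- [NO06] J. Nešetřil, P. Ossona de Mendez. Tree-depth, subgraph coloring and homomorphism bounds. *European J. Combin.*, 2006.
- [NW68] C. St. J. A. Nash-Williams. On better-quasi-ordering transfinite sequences. *Proc. Cambridge Philos. Soc.*, 1968.
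- [PR79] G. L. Peterson, J. H. Reif. Multiple-person alternation. FOCS 1979.
- [PR90] A. Pnueli, R. Rosner. Distributed reactive systems are hard to synthesize. FOCS 1990.
- [VW86] M. Y. Vardi, P. Wolper. Automata-theoretic techniques for modal logics of programs. *J. Comput. System Sci.*, 1986.
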